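# Sharp integrability and exceptional sets for restricted projections along non-degenerate curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi_\theta$ be the projection onto the $m$-th osculating space of a non-degenerate curve in $\mathbb R^n$. Jeon and Oh proved that sets of dimension $\alpha>m$ have projections of positive measure for almost every $\theta$, by proving an averaged $L^q$ estimate for some $q>1$. We show that this estimate holds exactly when $q<1+\frac1{m(n-\alpha)}$. We also bound the dimension of the exceptional set of $\theta$, sharply for all $n,m$ when $\alpha\le m+\frac14$. The proofs do not use decoupling.

## 1. Introduction

Fix $1\le m<n$ and a smooth curve $\gamma:[0,1]\to\mathbb R^n$ with $\det(\gamma',\dots,\gamma^{(n)})\neq0$. Let $\pi_\theta$ be the orthogonal projection onto $V_\theta=\operatorname{span}\{\gamma'(\theta),\dots,\gamma^{(m)}(\theta)\}$.

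Call a measure $\mu$ *$\alpha$-Frostman* if it is supported in the unit ball and $\mu(B(z,r))\le r^\alpha$ for all closed balls. Write $\|\mu\|\le1$ for its mass. A measure that is not absolutely continuous has infinite $L^q$ norm. Dimension always means Hausdorff dimension.

### Previous results

Gan, Guo and Wang [GGW] proved that $\dim\pi_\theta E=\min(m,\dim E)$ for almost every $\theta$. Jeon and Oh [JO] proved that for each $\alpha\in(m,n)$ there is some $q>1$ such that
$$\int_0^1\|\pi_{\theta\#}\mu\|_{L^q(V_\theta)}^q\,d\theta\le C\|\mu\|\quad\text{for all $\alpha$-Frostman }\mu. \tag{1.1}$$
They deduced that, when $\dim E>m$, the set
$$\operatorname{Exc}(E)=\{\theta:\mathcal H^m(\pi_\theta E)=0\}$$
is Lebesgue null. More is known in special cases.

*The range of $q$.*

- For $n=2$, Dąbrowski, Orponen and Villa [DOV] found the sharp range $q<(3-\alpha)/(2-\alpha)$.
- For $n=3$, Green, Harris and Ou [GHO] obtained every $q<3/2$.
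- For $(n,m)=(3,2)$, D. and R. Oberlin [OO] obtained $q=2$ when $\alpha>5/2$.
- For $m=1$, (1.1) is dual to an estimate for averages over plane curves. Zahl [Z] obtained the exponent $n/(n-1)$ for one-dimensional families, with an $\varepsilon$-loss. See [CCG+] for recent maximal and local smoothing estimates in that setting.

*Exceptional sets.*

- For $n=2$, Falconer [F1] proved $\dim\operatorname{Exc}(E)\le2-\dim E$.
- For $(n,m)=(3,1)$, Harris [H] proved $\dim\operatorname{Exc}(E)\le(3-\dim E)/2$. The same threshold appears for dimension drop in [GGM], and for cinematic Furstenberg sets in [X].
- For $(n,m)=(3,2)$, the bound $3-\dim E$ for dimension drop is in [GGG+].

The projection theorems of [CSWZ] require local non-concentration of the measure on directions, which a Frostman measure on $\operatorname{Exc}(E)$ need not have.

### New results

**Theorem 1.** *Let $m<\alpha<n$ and $1\le q<\infty$. Then (1.1) holds if and only if*
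$$q<1+\frac1{m(n-\alpha)}.$$

**Theorem 2.** *Put*
$$b(\alpha)=\min\Big\{\frac{n-\alpha}{n-m},\ \max\Big(1+m-\alpha,\ \frac34\Big)\Big\}.$$
*If $m<\alpha<n$ and $\mu$ is $\alpha$-Frostman, then $\pi_{\theta\#}\mu$ is absolutely continuous outside a set of $\theta$ of dimension at most $b(\alpha)$. If $E$ is Borel and $\dim E>m$, then $\dim\operatorname{Exc}(E)\le b(\dim E)$. In particular,*
$$\dim\operatorname{Exc}(E)\le 1+m-\dim E\qquad\text{if }\ m<\dim E\le m+\tfrac14 .$$
*For every $\gamma$, the bound $b(\alpha)$ cannot be lowered when $\alpha\le m+\frac14$ or when $m=n-1$.*

To my knowledge, the full range in Theorem 1 was not known for any $(n,m)$ with $n\ge3$. For $(n,m)=(3,1)$, Theorem 2 strictly improves Harris's bound when $1<\dim E<3/2$. I do not determine the optimal exceptional set bound when $n-m\ge2$ and $\alpha>m+\frac14$.

### Method

We record the entropy of a hypothetical counterexample on anisotropic boxes like those of [GGW]. The limiting entropy function is submodular. Its partial derivatives satisfy a system of transport inequalities, with constraints coming from planar $L^2$ arguments. Both theorems follow from this system.

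Multiparameter branching functions and submodularity have been used by Cohen–Pohoata–Zakharov [CPZ] and Bénard–He [BH]. The planar arguments are those of Kaufman [K] and Falconer [F1], the latter in the high–low form of [GSW]. The transport system is modelled on the kinetic formulation of scalar conservation laws [LPT].

## 2. Reduction to two estimates

Put $X_k(z,\theta)=\langle z,\gamma^{(k+1)}(\theta)\rangle$ for $0\le k<n$, and $\Pi_\theta=(X_0,\dots,X_{m-1})$. This map differs from $\pi_\theta$ by a uniformly bi-Lipschitz linear map, so we work with $\mu_\theta=\Pi_{\theta\#}\mu$.

Take a smooth, real, even Littlewood–Paley partition $\sum_{j\ge0}\psi_j=1$ on $\mathbb R$. Here $\psi_0$ is supported in $|\xi|\le2$, and $\psi_j$ in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. For $\mathbf j=(j_0,\dots,j_{m-1})$, let $S_{\mathbf j}$ be the Fourier multiplier $\prod_k\psi_{j_k}(\xi_k)$, and put $|\mathbf j|=\max_k j_k$.

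In both propositions $m<\alpha<n$, the measure $\mu$ is $\alpha$-Frostman, and the constants do not depend on the measures or on $\mathbf j$.

**Proposition A.** *For $q_0=1+\frac1{m(n-\alpha)}$ and every $\varepsilon>0$,*
$$\int_0^1\|S_{\mathbf j}\mu_\theta\|_{q_0}^{q_0}\,d\theta\le C_\varepsilon2^{\varepsilon|\mathbf j|}\|\mu\|.$$

**Proposition B.** *Let $b(\alpha)<\beta\le1$. There are $C,c>0$ such that, for every measure $\nu$ on $[0,1]$ with $\nu(I)\le|I|^\beta$ for all intervals $I$,*
$$\int\|S_{\mathbf j}\mu_\theta\|_1\,d\nu(\theta)\le C2^{-c|\mathbf j|}.$$

*Proof of sufficiency in Theorem 1.* Choose $\alpha'\in(m,\alpha)$ with $q_0:=1+\frac1{m(n-\alpha')}>q$, and put $a=1-\alpha'/\alpha$. The measure $\|\mu\|^{-a}\mu$ is $\alpha'$-Frostman. Proposition A therefore gives
$$\int_0^1\|S_{\mathbf j}\mu_\theta\|_{q_0}^{q_0}\,d\theta\lesssim_\varepsilon2^{\varepsilon|\mathbf j|}\|\mu\|^{1+a(q_0-1)}.$$
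Use Hölder's inequality between this bound and Proposition B for Lebesgue measure. Take $q_1\in(q,q_0)$ close to $q_0$, and then $\varepsilon$ small. We obtain
$$\int_0^1\|S_{\mathbf j}\mu_\theta\|_{q_1}^{q_1}\,d\theta\lesssim2^{-c'|\mathbf j|}\|\mu\|$$
for some $c'>0$. Summing the norms over $\mathbf j$ gives (1.1) for $q_1$. Since $\|\mu_\theta\|_1=\|\mu\|$ for almost every $\theta$, it also holds for $q$. ∎

*Proof of the upper bounds in Theorem 2.* The measure $\mu_\theta$ is absolutely continuous outside the Borel set $\{\theta:\sum_{\mathbf j}\|S_{\mathbf j}\mu_\theta\|_1=\infty\}$. By Proposition B and Frostman's lemma, this set has dimension at most $b(\alpha)$. For a set $E$, apply this to an $\alpha$-Frostman measure on a translate of $E$, and let $\alpha\uparrow\dim E$. ∎

The sharpness assertions are proved in Section 7.

## 3. Entropy profiles

Let $0<\delta<1$, and define the convex set
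$$\mathcal D=\{y=(r,t)\in\mathbb R^n\times[0,1]:\ 0\le r_k-r_{k+1}\le t\ \text{ for }0\le k\le n-2\}.$$
We index $r$ by $0,\dots,n-1$ and regard $t$ as coordinate number $n$. The standard basis is $e_0,\dots,e_n$. The symbols $\le,\vee,\wedge$ act coordinatewise. The set $\mathcal D$ is closed under $\vee$.

For $(r,t)\in\mathcal D$ and $|\theta-\theta'|\le\delta^t$,
$$\max_k\delta^{-r_k}|X_k(z,\theta')|\lesssim\max_k\delta^{-r_k}|X_k(z,\theta)|. \tag{3.1}$$
Indeed, $\partial_\theta X_k=X_{k+1}$ for $k<n-1$, and $\partial_\theta X_{n-1}$ is a bounded linear combination of the $X_k$. Thus $Y=(\delta^{-r_k}X_k)_k$ satisfies $|\partial_\theta Y|\lesssim\delta^{-t}|Y|$, and Gronwall's inequality applies.

Suppose that $r_k=x-kt$, and put $Y_k=\delta^{-r_k}X_k(z,\theta_0)$. Since $|z|\lesssim\delta^{r_{n-1}}|Y|$, Taylor's formula gives, for $|s|\le1$,
$$\delta^{-r_k}X_k(z,\theta_0+\delta^ts)=\sum_{l=k}^{n-1}\frac{s^{l-k}}{(l-k)!}Y_l+O(\delta^t|Y|). \tag{3.2}$$
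The error is linear in $Y$.

Let $\mathcal I_t$ be the partition of $[0,1]$ into dyadic intervals of length in $(\delta^t/2,\delta^t]$. Write $\theta_I$ for the left endpoint of $I$. For $y=(r,t)\in\mathcal D$, let $\mathcal P_y$ be the partition of $\mathbb R^n\times[0,1]$ into cells $Q\times I$, where $I\in\mathcal I_t$ and $Q$ is specified by the integers $\lfloor\delta^{-r_k}X_k(z,\theta_I)\rfloor$.

By (3.1), these partitions have two properties.

- **(P1)** Each cell of $\mathcal P_y$ meets $O(\delta^{-\sum_k(y'_k-y_k)_+})$ cells of $\mathcal P_{y'}$. (Pass through $y\vee y'$.)
- **(P2)** The intersection of a cell of $\mathcal P_y$ and a cell of $\mathcal P_{y'}$ meets $O(1)$ cells of $\mathcal P_{y\vee y'}$.

Write $\mathcal P(\omega)$ for the cell containing $\omega=(z,\theta)$. If each cell of $\mathcal P$ meets at most $M$ cells of $\mathcal P'$, then for any probability measure $\mathbb P$,
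$$\mathbb E\,\frac{\mathbb P(\mathcal P(\omega))}{\mathbb P(\mathcal P(\omega)\cap\mathcal P'(\omega))}\le M. \tag{3.3}$$
Let $\operatorname{Ent}$ denote Shannon entropy divided by $\log(1/\delta)$.

**Lemma 3.** *Let $\delta\to0$ along a sequence. For each $\delta$, let $\mu$ be $\alpha$-Frostman, let $\nu$ be a measure on $[0,1]$ of mass at most $1$, and let $\mathcal X$ be a Borel set. Assume*
$$(\mu\times\nu)(\mathcal X)=\delta^{\kappa_*+o(1)},\qquad\|\mu\|=\delta^{\kappa_\mu+o(1)}.$$
*One can pass to a subsequence and shrink $\mathcal X$, without changing $\kappa_*$, so that the normalized restriction $\mathbb P$ of $\mu\times\nu$ to $\mathcal X$ has the following properties.*

*For every $y\in\mathcal D$, $\log_\delta\mathbb P(\mathcal P_y(\omega))$ converges in probability to a constant $H(y)$, and $\operatorname{Ent}(\mathcal P_y)\to H(y)$. The limit $h(t)=\lim\operatorname{Ent}(\mathcal I_t\mid z)$ exists, is nondecreasing and $1$-Lipschitz, and has $h(0)=0$. With $\bar h(t)=H(0,t)$:*

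- **(H1)** *$H(y')-H(y)\le\sum_k(y_k'-y_k)_+$, and $H(r,t)=H(r\vee0,t)$.*
- **(H2)** *$H(y\vee y')+H(y\wedge y')\le H(y)+H(y')$ whenever $y\wedge y'\in\mathcal D$.*
- **(H3)** *$h(t')-h(t)\le H(r,t')-H(r,t)\le\bar h(t')-\bar h(t)$ for $(r,t)\in\mathcal D$ and $t\le t'\le1$.*
- **(H4)** *There is $\kappa_1\in[0,\kappa_*-\kappa_\mu]$ such that $H((x,\dots,x),0)\ge\alpha x-(\kappa_*-\kappa_1)$ for $x\ge0$. Moreover, $h(t)\ge s-\kappa_1$ if every $I\in\mathcal I_t$ of positive probability has $\nu(I)\le\delta^{s+o(1)}$.*

*Proof.* Put $\iota_y=\log_\delta\mathbb P(\mathcal P_y(\omega))$. At most $\delta^{-C_y}$ cells have positive mass, so $\mathbb P(\iota_y>C_y+s)\le\delta^s$.

Fix finitely many $y$ and $\varepsilon>0$. By pigeonholing, there is an event of probability bounded below on which each of these $\iota_y$ is at most $C_y+1$ and constant up to $\varepsilon$. Condition on this event. Cell masses increase by at most a constant factor. The cells whose masses are multiplied by less than $\delta^\varepsilon$ have total new mass at most $\delta^\varepsilon$.

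Now enlarge the finite set and decrease $\varepsilon$ slowly as $\delta\to0$, and take a diagonal subsequence. This gives convergence in probability on a countable dense subset of $\mathcal D$. By (P1), (3.3) and Markov's inequality,
$$|\iota_y-\iota_{y'}|\le\|y-y'\|_1+o(1)$$
with probability tending to $1$. So convergence holds for all $y$. The tail bound gives convergence of $\operatorname{Ent}(\mathcal P_y)=\mathbb E\iota_y$. A further subsequence gives $h$.

Property (H1) follows from (P1) and $|z|\le1$. Property (H2) follows from submodularity of entropy, (P1) and (P2).

By (3.1), the middle term of (H3) equals $\lim\operatorname{Ent}(\mathcal I_{t'}\mid\mathcal P_{(r,t)})$. The partition $\mathcal P_{(r,t)}$ determines $\mathcal I_t$, and is determined by $z$ and $\mathcal I_t$. This proves (H3).

For (H4), let $W=(\mu\times\nu)(\mathcal X)$, and let $\ell(z)$ be the $\nu$-measure of the section of $\mathcal X$ at $z$. Along a subsequence, put $\kappa_1=\lim\mathbb E\log_\delta\ell(z)$. Since $\ell\le1$ and $\mathbb E(1/\ell)\le\|\mu\|/W$, Jensen's inequality gives $0\le\kappa_1\le\kappa_*-\kappa_\mu$. The bound for $h$ follows from $\mathbb P(I\mid z)\le\nu(I)/\ell(z)$.

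Finally, the law of $z$ is $\rho=(\ell/W)\mu$. By convexity, the partition at $((x,\dots,x),0)$ satisfies
$$\sum_Q\rho(Q)\log\frac{\rho(Q)}{\mu(Q)}\le\mathbb E\log\frac{\ell}{W}.$$
Together with $\mu(Q)\lesssim\delta^{\alpha x}$, this gives the bound for $H$. ∎

## 4. A transport system

Put
$$r(t,x)=(x-kt)_{k=0}^{n-1},\qquad y(t,x)=(r(t,x),t),$$
$$G(t,x)=H(y(t,x))-h(t),\qquad g(t)=1-h'(t).$$
Differentiability of $H$ is always understood relative to $\mathcal D$.

**Lemma 4.** *For almost every $(t,x)\in(0,1)\times\mathbb R$, the function $H$ is differentiable at $y(t,x)$. Its gradient $(w_0,\dots,w_{n-1},\sigma)$ lies in $[0,1]^{n+1}$. For each $i$, in the sense of distributions,*
$$\sum_{k=i}^{n-1}(\partial_t+k\partial_x)w_k\le0. \tag{4.1}$$
*If $h=\bar h$, then also*
$$\sum_{k=0}^{i}(\partial_t+k\partial_x)w_k\ge0. \tag{4.2}$$

*Proof.* Let $\mathcal K$ be the open cone $\{\zeta:\zeta_k-\zeta_{k+1}<\zeta_n,\ 0\le k\le n-2\}$. Near $y(t,x)$, the set $\mathcal D$ coincides with $y(t,x)+\overline{\mathcal K}$. Choose $0\le\varphi\in C_c^\infty(\mathcal K)$ with integral $1$, and put
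$$H^\varepsilon(y)=\int H(y+\varepsilon\zeta)\varphi(\zeta)\,d\zeta.$$
We work at points $y(t,x)+\zeta$, with $(t,x)$ in a compact subset of $(0,1)\times\mathbb R$ and $\zeta\in\overline{\mathcal K}$ small. There $H^\varepsilon$ is smooth. By (H1) and (H2), its partial derivatives satisfy $0\le H_k^\varepsilon\le1$, and $H^\varepsilon_{kl}\le0$ for $k\ne l$.

The vectors $v=(1,\dots,1,0)$ and $p=(n,n-1,\dots,1,1)$ are tangent to the plane $\{y(t,x)\}$. The ratios $a_k=v_k/p_k$ are distinct. Expanding the square gives
$$\sum_{k<l}p_kp_l(a_k-a_l)^2|H^\varepsilon_{kl}|=\partial_v\sum_kv_kH_k^\varepsilon-\partial_p\sum_kp_ka_k^2H_k^\varepsilon .$$
The right side consists of tangential derivatives of bounded functions. Integrate against a cutoff in $(t,x)$. It follows that, for $k\ne l$, the function $H^\varepsilon_{kl}(y(t,x)+\zeta)$ is bounded in $L^1_{\rm loc}(dt\,dx)$, uniformly in $\varepsilon$ and $\zeta$.

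The vector $\zeta-(\zeta_k/p_k)p$ lies in $\overline{\mathcal K}$ and has zero $k$-th coordinate. Hence, writing $y=y(t,x)$,
$$\big\|H_k^\varepsilon(y+\zeta)-H_k^\varepsilon(y+(\zeta_k/p_k)p)\big\|_{L^1_{\rm loc}}\lesssim|\zeta|.$$
Let $w_0,\dots,w_n$ be weak-$*$ limits of the $H_k^\varepsilon$ on the plane, and put $\sigma=w_n$. Integrate the gradient from $y$ to $y+\zeta$, and let $\varepsilon\to0$. By weak lower semicontinuity,
$$\Big\|H(y+\zeta)-H(y)-\sum_k\zeta_k\int_0^1w_k\big(y+s(\zeta_k/p_k)p\big)\,ds\Big\|_{L^1_{\rm loc}}\lesssim|\zeta|^2.$$

Apply this to $2^{-j}\zeta$, with $\zeta$ in a countable dense subset of $\mathcal K$. The errors, multiplied by $2^j$, are summable in $L^1_{\rm loc}$. Using Lebesgue differentiation in the direction $p$, we get almost everywhere
$$2^j\big(H(y+2^{-j}\zeta)-H(y)\big)\longrightarrow\sum_k\zeta_kw_k(y).$$
Since $H$ is Lipschitz, this convergence is uniform on bounded subsets of $\overline{\mathcal K}$. This proves differentiability.

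Finally,
$$(\partial_t+k\partial_x)\,H_k^\varepsilon(y(t,x))=\sum_{l<n}(k-l)H^\varepsilon_{kl}+H^\varepsilon_{kn}.$$
Sum over $i\le k<n$. The terms with $i\le l<n$ cancel and the others are nonpositive, which proves (4.1). If $h=\bar h$, then $H^\varepsilon_{kn}=0$ by (H3). So (4.1) is an equality for $i=0$, and (4.2) follows by subtraction. ∎

**Lemma 5.** *At a point of differentiability as in Lemma 4, for $0\le i\le n-2$:*

1. *If $w_{i+1}>0$, then $w_i\ge\sigma$.*
2. *If $\sigma>0$, then $w_i\ge w_{i+1}$.*
3. *If $w_i<1$, then $w_{i+1}\le1-\sigma$.*

*Proof.* Write $u=w_i$, $v=w_{i+1}$ and $r=r(t,x)$. Choose $\eta>0$ small, then $\varepsilon>0$ much smaller, then $0<\tau<\min(t,1-t)$ sufficiently small. Put $\Delta=\delta^\tau$, and take $\delta$ small.

*Extracting a planar configuration.* For $(a,b,c)\in[0,1]^3$ with $a\le b+c$, the point
$$y(t,x)+\tau\Big(ae_i+be_{i+1}+ce_n+\sum_{i+1<k<n}e_k\Big)$$
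lies in $\mathcal D$. Call the corresponding cells $(a,b,c)$-cells. We use only entries in $\{0,\eta,1-\eta,1\}$.

By differentiability, Lemma 3 and (3.3), there are a number $M>0$ and an event $\Omega$ of probability at least $1/2$ on which the following hold.

- The $(a,b,c)$-cell has mass within a factor $\Delta^{\pm\varepsilon}$ of $M\Delta^{ua+vb+\sigma c}$.
- If $(a,b,c)\le(a',b',c')$, the intersection of the two cells has at least $\Delta^\varepsilon$ times the mass of the finer cell.

Choose a $(0,0,0)$-cell $C_0$ with $\mathbb P(\Omega\cap C_0)\ge\mathbb P(C_0)/2>0$. Let $\lessapprox$ allow factors $\Delta^{-O(\varepsilon)}$. By comparing masses, $\Omega\cap C_0$ meets $\gtrapprox\Delta^{-u-v-\sigma}$ cells of type $(1,1,1)$. Also, its intersection with any $(a,b,c)$-cell meets
$$\lessapprox\Delta^{-u(a'-a)-v(b'-b)-\sigma(c'-c)} \tag{4.3}$$
cells of any finer type $(a',b',c')$.

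Fix $(z_0,\theta_0)\in C_0$. On $C_0$ define the bounded variables
$$A=\delta^{-r_i}X_i(z-z_0,\theta_0),\quad B=\delta^{-r_{i+1}}X_{i+1}(z-z_0,\theta_0),\quad s=\delta^{-t}(\theta-\theta_0),\quad T=A+sB.$$
By (3.2),
$$\delta^{-r_i}X_i(z-z_0,\theta)=T+O(\Delta),\qquad \delta^{-r_{i+1}}X_{i+1}(z-z_0,\theta)=B+O(\Delta).$$
Thus two points of $C_0$ in the same $(a,b,c)$-cell satisfy
$$|A-A'+s(B-B')|\lesssim\Delta^a,\qquad|B-B'|\lesssim\Delta^b,\qquad|s-s'|\lesssim\Delta^c.$$
Conversely, given one point, these inequalities confine the other to $O(1)$ such cells.

Round $A,B,s,T$ on $\Omega\cap C_0$ to $\Delta\mathbb Z$. We obtain a set $\mathcal J$ of incidences between points $(A,B)\in\mathcal A$ and lines $(T,s)\in\mathcal L$, each satisfying $|A+sB-T|\lesssim\Delta$. The cell counts give
$$\#\mathcal J\gtrapprox\Delta^{-u-v-\sigma},\quad\#\mathcal A\lessapprox\Delta^{-u-v},\quad\#\mathcal L\lessapprox\Delta^{-u-\sigma},\quad\#\{\text{slopes}\}\lessapprox\Delta^{-\sigma}.$$
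Apply (4.3) to $(1,\eta,1)\le(1,1,1)$, to $(1,1,\eta)\le(1,1,1)$, and to $(1-\eta,0,1)\le(1,0,1)$. This gives:

- **(i)** A line has $\lessapprox\Delta^{-(1-\eta)v}$ incidences with $B$ in a given interval of length $\Delta^\eta$.
- **(ii)** A point has $\lessapprox\Delta^{-(1-\eta)\sigma}$ incidences with $s$ in a given interval of length $\Delta^\eta$.
- **(iii)** For each slope, $\lessapprox\Delta^{-\eta u}$ lines have $T$ in a given interval of length $\Delta^{1-\eta}$.

*Proof of 1.* By Cauchy–Schwarz, $\gtrapprox\#\mathcal J\,\Delta^{-v}$ pairs of incidences share a line. If $\varepsilon\ll\eta v$, then by (i) most of these pairs have $|B-B'|>\Delta^\eta$. Two such points share $O(\Delta^{-\eta})$ lines. Therefore
$$u+2v+\sigma\le2(u+v)+\eta+O(\varepsilon).$$
Let $\varepsilon\to0$ and then $\eta\to0$.

*Proof of 2.* Exchange points and lines, and use (ii) in place of (i).

*Proof of 3.* Let $f_s$ be the indicator of the $C\Delta$-neighbourhood of $\{T:(T,s)\in\mathcal L\}$. Split it smoothly into low and high frequencies at $\Delta^{\eta-1}$. By (iii), $\|f_s^{\rm low}\|_\infty\lessapprox\Delta^{\eta(1-u)}$.

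Integrate $\sum_sf_s(A+sB)$ over the $\Delta$-squares centred at the points of $\mathcal A$. The result is $\gtrsim\Delta^2\#\mathcal J$. If $\varepsilon\ll\eta(1-u)$, the low frequencies contribute a negligible fraction of this.

Choose a Schwartz function $\chi$ with compact Fourier support and $|\chi|\ge1$ on the range of $B$. The Fourier support of $f_s^{\rm high}(A+sB)\chi(B)$ lies in
$$\{|\xi_1|\ge\Delta^{\eta-1},\ |\xi_2-s\xi_1|\lesssim1\}.$$
These sets overlap $O(\Delta^{-\eta})$ times. Cauchy–Schwarz and Plancherel give
$$(\Delta^2\#\mathcal J)^2\lesssim(\Delta^2\#\mathcal A)(\Delta^{1-\eta}\#\mathcal L).$$
Hence $v+\sigma\le1+\eta+O(\varepsilon)$. ∎

By (H3), $\sigma\ge1-g$ almost everywhere, with equality if $h=\bar h$. The chain rule and (H1) give, almost everywhere,
$$G_x=\sum_kw_k,\qquad G_t\ge-\sum_kkw_k,\qquad w_k=0\ \text{ when }x<kt. \tag{4.4}$$
The inequality is an equality if $h=\bar h$. Lemma 5 gives, almost everywhere and for all $i<k$,
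$$w_k>0\Rightarrow w_i\ge1-g,\qquad w_i<1\Rightarrow w_k\le g,\qquad g<1\Rightarrow w_i\ge w_k. \tag{4.5}$$
From now on $k$ ranges over $0,\dots,n-1$.

## 5. Proof of Proposition A

Put $\kappa(t)=t-h(t)=\int_0^tg$. For an integer $1\le N\le n$ and $\lambda\in[0,N]$, define
$$c_k=\min(1,(\lambda-k)_+),\qquad J(\lambda)=\sum_kkc_k,\qquad L_N(\lambda)=(N-1)\lambda-2J(\lambda).$$
If $\lambda=j+\eta$ with $j$ an integer and $0\le\eta\le1$, then
$$J(\lambda)=\binom j2+j\eta,\qquad L_N(\lambda)=(1-\eta)j(N-j)+\eta(j+1)(N-j-1).$$

**Lemma 6 (minimum principle).** *Let $L\ge L_N(\lambda)$, and let*
$$\Psi=G-\lambda x+J(\lambda)t+L\kappa(t)+\text{constant}.$$
*Let $\Omega=\{0\le t\le1,\ 0\le x\le R+Nt\}$, where $R\ge0$, and $R=0$ unless $N=n$. If $\Psi\ge0$ on the sides $t=0$, $x=0$ and $x=R+Nt$, then $\Psi\ge0$ in $\Omega$.*

*Proof.* By (4.4), $w_k=0$ in $\Omega$ for $k\ge N$. By continuity in the parameters, we may assume that $\Psi>0$ on the three sides and that $\lambda=j+\eta$ with $0<\eta<1$. Put
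$$p_k=(1-c_k)w_k,\quad q_k=c_k(1-w_k),\quad P=\sum p_k,\quad Q=\sum q_k,\quad F=\sum kp_k.$$
Then
$$\Psi_x=P-Q,\qquad\Psi_t\ge Lg-\sum_kk(p_k-q_k),\qquad P_t+F_x\le0. \tag{5.1}$$
The last inequality is a nonnegative combination of the inequalities (4.1), because $1-c_k$ is nonnegative and nondecreasing in $k$.

We claim that, for some function $a$ of $t$ alone,
$$\Psi_t\ge a(t)\Psi_x\ \text{ if }g\ge\tfrac12,\qquad P\Psi_t+F\Psi_x\ge a(t)\Psi_x\ \text{ if }g<\tfrac12. \tag{5.2}$$

*Case $g=1$.* Put $c_k^*=c_{N-1-k}$ for $k<N$, and $k^*=N-1-j$. Then $\sum kc_k^*=J(\lambda)+L_N(\lambda)$ and $(k-k^*)(w_k-c_k^*)\le0$. Hence $\Psi_t\ge-k^*\Psi_x$.

*Case $\frac12\le g<1$.* The sequence $w_k$ is nonincreasing, so $\sum kw_k\le\frac{N-1}2\sum w_k$. Hence
$$\Psi_t\ge-\tfrac{N-1}2\Psi_x+Lg-\tfrac12L_N(\lambda)\ge-\tfrac{N-1}2\Psi_x.$$

*Case $g<\frac12$.* By (5.1),
$$P\Psi_t+F\Psi_x\ge LgP-\sum_{i\le j\le k}(k-i)q_ip_k.$$
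A nonzero term with $k\ge i+2$ would force $1-g\le w_{i+1}\le g$ by (4.5), which is impossible. Only $q_{j-1}p_j$ and $q_jp_{j+1}$ remain. Again by (4.5), $q_{j-1}>0$ implies $p_j\le(1-\eta)g$, and $p_{j+1}>0$ implies $q_j\le\eta g$.

The sum is therefore at most $g(a_1Q+a_2P)$, where $a_1=(1-\eta)1_{j\ge1}$ and $a_2=\eta1_{j\le N-2}$. Since $a_1+a_2\le L_N(\lambda)$, we obtain (5.2) with $a=ga_1$.

Now let $\phi(s)=(e^{-As}-1)_+$, with $A$ a large integer. Integrating over the sections of $\Omega$, put
$$Z_1(t)=\int\phi(\Psi)\,dx,\qquad Z_2(t)=\int\phi(\Psi)P\,dx.$$
Because $\Psi>0$ at both ends of each section,
$$\int\phi(\Psi)\Psi_x\,dx=\int\phi'(\Psi)\Psi_x\,dx=0. \tag{5.3}$$
In particular $Z_2=\frac12\int\phi(\Psi)(P+Q)\,dx$. Since $\min(\eta,1-\eta)\le P+Q\le N$, the quantities $Z_1$ and $Z_2$ are comparable, uniformly in $A$.

Test the last inequality in (5.1) against $\phi(\Psi)$ times a nonnegative function of $t$. In distributions,
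$$Z_1'=\int\phi'(\Psi)\Psi_t\,dx,\qquad Z_2'\le\int\phi'(\Psi)(P\Psi_t+F\Psi_x)\,dx.$$
We have $0\le-\phi'\le A(1+\phi)$. So (5.2) and (5.3) give
$$Z_1'\le CA(1+Z_1)1_{\{g<1/2\}},\qquad Z_2'\le CA(1+Z_2)1_{\{g\ge1/2\}}.$$

As $A\to\infty$, both $A^{-1}\log(1+Z_i)$ converge almost everywhere to the Lipschitz function $M(t)=\max_x(-\Psi(t,x))_+$. Integrating the two inequalities and taking the limit gives
$$M'\le C1_{\{g<1/2\}}\quad\text{and}\quad M'\le C1_{\{g\ge1/2\}}$$
almost everywhere. Hence $M'\le0$. Since $M(0)=0$, we conclude that $M\equiv0$. ∎

**Lemma 7.** *If $G(0,x)\ge\alpha x-\kappa_0$ for all $x\ge0$, then*
$$G(1,m)\ge\binom{m+1}2-\kappa_0-m(n-\alpha)\kappa(1).$$

*Proof.* We have $\kappa_0\ge0$ and $G(t,0)=\bar h(t)-h(t)\ge0$. So every function $\Psi$ below is nonnegative on $x=0$.

Take a non-integer $\alpha'\in(m,\alpha)$, and put $d=n-\alpha'$. Let $N_0=\lceil m+d\rceil$. Then $m<N_0\le n$, and $N_0-d=m+\eta$ with $0<\eta<1$. For $N_0\le N\le n$, put
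$$\Psi_N=G-(N-d)x+J(N-d)t+L_N(N-d)\kappa(t)+\kappa_0.$$

We show by downward induction that $\Psi_N\ge0$ for $x\ge0$. For $N=n$, use Lemma 6 with $R$ large. It applies because $\alpha'<\alpha$ and $G$ is Lipschitz. For $N<n$,
$$\Psi_N-\Psi_{N+1}=x-Nt+d\,(t-\kappa(t)).$$
Thus $\Psi_N\ge0$ for $x\ge Nt$, and Lemma 6 with $R=0$ covers $0\le x\le Nt$.

Finally, put $N=N_0-1$ and
$$\Psi=G-mx+\binom m2t+md\,\kappa(t)+\kappa_0.$$
Then
$$\Psi-\Psi_{N_0}=\eta\big(x-mt-(N-m)\kappa(t)\big),$$
which is nonnegative for $x\ge Nt$. Also $md\ge m(N-m)=L_N(m)$. Lemma 6 therefore gives $\Psi\ge0$ for all $x\ge0$. Evaluate at $(1,m)$ and let $\alpha'\uparrow\alpha$. ∎

*Proof of Proposition A.* Put $\delta=2^{-|\mathbf j|}$ and $L=m(n-\alpha)$. Let $D$ range over the dyadic $\delta$-cubes of $\mathbb R^m$.

The operator $S_{\mathbf j}$ is uniformly bounded on $L^{q_0}$, and its multiplier is supported in $|\xi|\lesssim\delta^{-1}$. Also $|\Pi_\theta z-\Pi_{\theta_I}z|\lesssim\delta$ for $\theta\in I\in\mathcal I_1$ and $|z|\le1$. Therefore
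$$\int_0^1\|S_{\mathbf j}\mu_\theta\|_{q_0}^{q_0}\,d\theta\lesssim\sum_{I\in\mathcal I_1}\sum_D\delta\,\mu_{\theta_I}(D)\big(\delta^{-m}\mu_{\theta_I}(D)\big)^{1/L}.$$
The terms with $\mu_{\theta_I}(D)<\delta^m$ contribute at most $\|\mu\|$.

For dyadic $1\le K\le\delta^{-m}$, let $\mathcal U$ be the set of pairs $(I,D)$ with $K\le\delta^{-m}\mu_{\theta_I}(D)<2K$. Let $\mathcal X$ be the union of the corresponding sets $\Pi_{\theta_I}^{-1}(D)\times I$. Its measure for $\mu\times d\theta$ is
$$W\sim K\delta^{m+1}\#\mathcal U.$$

If the proposition fails, there are $\varepsilon>0$ and a sequence with $\delta\to0$ and
$$K^{1/L}W\ge\delta^{-\varepsilon}\|\mu\|. \tag{5.4}$$
Here $\delta^{m+1}\le W\le\|\mu\|\le1$. Pass to a subsequence with $K=\delta^{-\kappa_K+o(1)}$ to which Lemma 3 applies.

By (H4), $\kappa(1)\le\kappa_1$, and Lemma 7 applies with $\kappa_0=\kappa_*-\kappa_1$. Hence
$$H(y(1,m))=G(1,m)+h(1)\ge\binom{m+1}2+1-\kappa_*-L\kappa_1.$$

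Let $r=(1,\dots,1,0,\dots,0)$, with $m$ ones. Only $O(\#\mathcal U)$ cells of $\mathcal P_{(r,1)}$ have positive probability. By (H1),
$$H(y(1,m))\le\binom m2+H(r,1)\le\binom{m+1}2+1-\kappa_*-\kappa_K.$$
Thus $\kappa_K\le L\kappa_1\le L(\kappa_*-\kappa_\mu)$, which contradicts (5.4). ∎

## 6. Proof of Proposition B

Suppose the proposition fails. Then there is a sequence of $\mu,\nu,\mathbf j$, with $\delta=2^{-|\mathbf j|}\to0$, such that
$$\int\|S_{\mathbf j}\mu_\theta\|_1\,d\nu\ge\delta^{o(1)}.$$
We may assume $j_k/|\mathbf j|\to a_k$ for $k<m$. Thus $0\le a_k\le1$ and $\max a_k=1$.

### 6.1. The profile of the counterexample

Put
$$F_\theta(z)=c\,S_{\mathbf j}(\operatorname{sgn}S_{\mathbf j}\mu_\theta)(\Pi_\theta z),$$
with a constant $c>0$ chosen so that $|F_\theta|\le1$. Then $\iint F_\theta\,d\mu\,d\nu\ge\delta^{o(1)}$.

For finitely many rational $t$, discard the intervals of $\mathcal I_t$ with $\nu$-measure less than $\delta^2$. Their total measure is $O(\delta)$. Then pigeonhole the values $\log_\delta\nu(\mathcal I_t(\theta))$, and diagonalize as in Lemma 3. We obtain sets $\Theta$ with
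$$\int_\Theta\int F_\theta\,d\mu\,d\nu=2\lambda,\qquad\lambda=\delta^{o(1)},$$
such that $\nu(\mathcal I_t(\theta))=\delta^{h^*(t)+o(1)}$ uniformly on $\Theta$, for each rational $t$. Necessarily $h^*(t)\ge\beta t$.

Set $F_\theta=0$ outside $\Theta$, and put $F_I=\nu(I)^{-1}\int_IF_\theta\,d\nu$. Let $\mathcal X$ be the set of $(z,\theta)$ such that $\theta\in\Theta$ and $F_I(z)\ge\lambda$ for every dyadic $I\ni\theta$ with $|I|\ge\delta$. For fixed $z$, the maximal intervals violating this condition contribute at most $\lambda$ to $\int F_\theta(z)\,d\nu$. Hence $(\mu\times\nu)(\mathcal X)\ge\lambda$.

Apply Lemma 3, with $\kappa_*=\kappa_\mu=0$. For rational $t$, (H4) gives $h\ge h^*$, and counting the intervals that meet $\Theta$ gives $\bar h\le h^*$. Therefore $h=\bar h=h^*$ at rational $t$, and
$$h(t)=\bar h(t)\ge\beta t,\qquad G(0,x)\ge\alpha x_+ \tag{6.1}$$
for all $t\in[0,1]$ and $x\in\mathbb R$.

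By (H3), $H(r,t)=H^0(r)+h(t)$ for a submodular function $H^0$. We have $G(t,x)=H^0(r(t,x))$, and $w=\nabla H^0(r(t,x))$ almost everywhere. By (H1),
$$G(t,x)\le\sum_k(x-kt)_+. \tag{6.2}$$

Define the convex, piecewise linear function
$$x^*(t)=\max_{0\le i<m}(a_i+it).$$
The function $x^*(t)-mt$ starts at $1$ and decreases at rate at least $1$. Let $t_*\in(0,1]$ be its zero. Write $r^*(t)=r(t,x^*(t))$.

**Lemma 8.** *Suppose $t\in(0,t_*)$ is interior to a piece of $x^*$ with slope $i$. For all sufficiently small $\tau>0$, locally uniformly in $t$,*
$$H^0(r^*(t))-H^0\big(r^*(t)-\tau(e_0+\dots+e_{i+1})\big)\le(i+1)\tau+\int_t^{t+\tau}g.$$

*Proof.* By continuity we may take $t$ and $\tau$ rational. Write $r=r^*(t)$. Then $r_i=a_i>0$, and $r_k>a_k$ for the other $k<m$. Take $3\tau$ smaller than $t$, $1-t$ and these differences $r_k-a_k$. Put $\Delta=\delta^\tau$.

Let $Q\times I$ be a cell of the partition at $(r-\tau(e_0+\dots+e_{i+1}),t)$ that meets $\mathcal X$. Use the coordinates $Y_k=\delta^{-r_k}X_k(z,\theta_I)$. Then $Q$ has side $\Delta^{-1}$ in the directions $0,\dots,i+1$, and side $1$ in the others. The cells of $\mathcal P_{(r,t)}$ over $I$ are unit cubes.

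For $\theta=\theta_I+\delta^ts\in I$, formula (3.2) shows that the frequencies $\zeta$ of $F_\theta$ in these coordinates satisfy
$$|\zeta|\le\delta^{-o(1)},\qquad|\zeta_i|\ge\delta^{o(1)},\qquad|\zeta_{i+1}-s\zeta_i|\le\Delta.$$

Choose $\chi$ with Fourier support in the box dual to $Q$, with $|\chi|\ge1$ on the $1$-neighbourhood of $Q$, and with $\|\chi\|_2^2\lesssim\Delta^{-(i+2)}$. As $J\in\mathcal I_{t+\tau}$ ranges over the subintervals of $I$, the Fourier supports of $\chi F_J$ overlap at most $\delta^{-o(1)}$ times. Only intervals $J$ meeting $\Theta$ contribute, so
$$\|\chi F_I\|_2^2\le\delta^{-o(1)}\Delta^{-(i+2)}\sum_J\frac{\nu(J)^2}{\nu(I)^2}\le\delta^{h(t+\tau)-h(t)-o(1)}\Delta^{-(i+2)}.$$

By Bernstein's inequality, $|\nabla F_I|\le\delta^{-o(1)}$. Thus each point of $Q$ where $F_I\ge\lambda$ has a unit neighbourhood contributing at least $\delta^{o(1)}$ to $\|\chi F_I\|_2^2$. The displayed bound therefore also bounds the number of cells of $\mathcal P_{(r,t)}$ that meet $\mathcal X\cap(Q\times I)$. Taking conditional entropy proves the lemma. ∎

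### 6.2. Inequalities along line segments

Let $\mathcal N_k$ and $\mathcal O_k$ be the essential supports of $1-w_k$ and $w_k$, respectively. They are relatively closed in $(0,1)\times\mathbb R$.

**Lemma 9.** *Let $\Gamma=\{(t,x_0+it):t_1<t<t_2\}$, where $0\le t_1<t_2<1$ and $i\in\{0,\dots,n-1\}$. Let $e$ be its endpoint at time $t_2$.*

*(a) If $e\in\mathcal N_i$ and $\Gamma\cup\{e\}$ misses $\mathcal N_k$ for all $k<i$, then almost everywhere along $\Gamma$,*
$$\frac{dG}{dt}\ge\binom{i+1}2-g\sum_{k>i}(k-i)1_{\mathcal O_k}. \tag{6.3}$$

*(b) If $e\in\mathcal O_i$ and $\Gamma\cup\{e\}$ misses $\mathcal O_k$ for all $k>i$, then almost everywhere along $\Gamma$,*
$$\frac{dG}{dt}\ge\binom{i+1}2-g\sum_{k<i}(i-k)1_{\mathcal N_k}. \tag{6.4}$$

*(c) If $\Gamma$ lies in the graph of $x^*$ over $(0,t_*)$ and misses $\mathcal N_k$ for all $k\le i$, then (6.3) holds.*

*Proof.* Along almost every line of slope $i$, (4.4) gives
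$$\frac{dG}{dt}=\sum_k(i-k)w_k.$$
We prove the integrated inequalities on such lines tending to $\Gamma$, and pass to the limit. This is legitimate because $G$ is continuous and indicators of closed sets are upper semicontinuous.

(a) Near $\Gamma\cup\{e\}$ we have $w_k=1$ for $k<i$. By (4.2), $w_i$ is therefore nondecreasing along almost every nearby line of slope $i$. Since $e\in\mathcal N_i$, for each $\varepsilon>0$ there is a positive-measure family of such lines, arbitrarily close to $\Gamma$, on which $w_i<1$ for almost all $t\in[t_1+\varepsilon,t_2-\varepsilon]$. On these lines (4.5) gives $w_k\le g$ for all $k>i$. This proves (6.3).

(b) By (4.1), $w_i$ is nonincreasing along nearby lines. As in (a), we find lines on which $w_i>0$. On them $w_k\ge1-g$ for $k<i$, which proves (6.4).

(c) The assertion is local. Fix $t_0\in(t_1,t_2)$. We first show, by induction on $k\le i$, that
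$$\partial_kH^0=1\quad\text{in a neighbourhood of $r^*(t_0)$ in }\mathbb R^n. \tag{6.5}$$

Choose $t'<t_0$ close to $t_0$ such that $\partial_kH^0(r(t',x))=1$ for almost every $x$ near $x^*(t_0)$. For $r$ sufficiently close to $r^*(t_0)$, the point $r'=r(t',r_k+kt')$ satisfies $r'_k=r_k$ and $r'_l\ge r_l$ for $l>k$. By the induction hypothesis, increments of $H^0$ in direction $k$ do not depend locally on the coordinates $l<k$. Submodularity then gives $\partial_kH^0(r)\ge\partial_kH^0(r')=1$ for almost every such $r$. This proves (6.5).

By (6.5), Lemma 8 becomes
$$H^0(r^*(t))-H^0(r^*(t)-\tau e_{i+1})\le\int_t^{t+\tau}g$$
for $t$ near $t_0$ and small $\tau$.

For small $s>0$, the point $r(t,x^*(t)-s)$ agrees with $r^*(t+s)$ in coordinate $i+1$, and is larger in the later coordinates. Submodularity and (6.5) give, for almost every $(t,s)$,
$$w_{i+1}(t,x^*(t)-s)\le g(t+s).$$
By (4.5), it follows that
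$$w_k(t,x^*(t)-s)\le\max(g(t),g(t+s))\qquad\text{for all }k>i.$$
As $s\to0$, the right side tends to $g$ in $L^1_{\rm loc}$. This proves (6.3). ∎

Since $\beta>b(\alpha)$, at least one of the next two cases applies.

### 6.3. The case $\beta>\max(1+m-\alpha,\frac34)$

Put $\epsilon=\min(\alpha-m,\frac14)$, and define
$$\rho(t)=\int_0^t(\epsilon-g),\qquad\Phi=G-(m+\epsilon)x+\Big(\binom m2+m\epsilon\Big)t.$$
By (6.1), $\rho(t)>0$ for $t>0$, and $\Phi(0,x)\ge0$ for every $x$.

For $u\ge1$, put
$$\mathcal Z_{2u-1}=\mathcal N_{m-u},\qquad\mathcal Z_{2u}=\mathcal O_{m+u},$$
with associated slopes $m-u$ and $m+u$. Sets whose indices are out of range are empty. Let $C_\ell=\binom{\ell+1}2$.

Consider a segment with the slope associated to $\ell$ that misses $\mathcal Z_{\ell'}$ for all $\ell'>\ell$. Assume it satisfies (6.3) if $\ell$ is odd, and (6.4) if $\ell$ is even. Only indices with $|k-i|\le\ell$ contribute to the sum in that inequality. Hence
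$$\frac{d\Phi}{dt}\ge\begin{cases}\frac12u(u-1)+\epsilon u-C_\ell\, g,&\ell=2u-1,\\[2pt] \frac12u(u+1)-\epsilon u-C_\ell\, g,&\ell=2u.\end{cases}$$
The right sides exceed $C_\ell(\epsilon-g)$ by $(\frac12-2\epsilon)u(u-1)$ and $(\frac12-2\epsilon)u(u+1)$, respectively. Since $\epsilon\le\frac14$,
$$\Phi-C_\ell\rho\quad\text{is nondecreasing along the segment.} \tag{6.6}$$

We claim that $\Phi\ge C_\ell\rho$ on $\mathcal Z_\ell$, and argue by downward induction on $\ell$. From a point of $\mathcal Z_\ell$, follow the associated slope backwards in time. Stop on first reaching $t=0$ or a set $\mathcal Z_{\ell'}$ with $\ell'>\ell$. At the stopping point $\Phi\ge C_\ell\rho$, by the initial condition or by the induction hypothesis and $\rho\ge0$. Lemma 9(a), (b) and (6.6) prove the claim.

Next we show that $\Phi\ge C_\ell\rho$ on each linear piece of $x^*$ over $(0,t_*)$, where $\ell=2(m-i)-1$ and $i$ is the slope of the piece. Take the pieces in order of increasing time, so that $\ell$ decreases.

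From a point on a piece, follow it backwards. Stop on first reaching its initial endpoint or a set $\mathcal Z_{\ell'}$ with $\ell'\ge\ell$. At the stopping point $\Phi\ge C_\ell\rho$, by the initial condition, the preceding piece, or the claim. Now apply Lemma 9(c) and (6.6).

Letting $t\uparrow t_*$ gives $\Phi(t_*,mt_*)\ge\rho(t_*)>0$. But (6.2) gives $G(t_*,mt_*)\le\binom{m+1}2t_*$, which says that $\Phi(t_*,mt_*)\le0$. This is a contradiction.

### 6.4. The case $\beta>(n-\alpha)/(n-m)$

Put $D=\sum_k(x-kt)_+-G$, which is nonnegative by (6.2). Fix $0<T<t_*$. We construct a path $x(t)$ on $[0,T]$, backwards from $(T,x^*(T))$.

Follow $x^*$ until it first meets some $\mathcal N_k$ with $k$ at most its left slope. If this happens, continue with slope equal to the least $k$ for which the current point lies in $\mathcal N_k$. Change slope in the same way whenever the path meets a set $\mathcal N_k$ with a smaller index.

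The resulting path has finitely many pieces. Its slope $i(t)\in\{0,\dots,m-1\}$ is nondecreasing in $t$. In particular $x(t)>mt$ and $x(0)\ge T$. By Lemma 9(a) and (c), inequality (6.3) holds along the path. Since $\mathcal O_k\subset\{x\ge kt\}$,
$$\frac{dD}{dt}\le-h'(t)\Sigma(t),\qquad\Sigma(t)=\sum_{k>i(t)}(k-i(t))1_{\{x(t)>kt\}}.$$

The function $\Sigma$ is nonnegative and nonincreasing, and $h(t)\ge\beta t$. Summation by parts gives $\int_0^Th'\Sigma\ge\beta\int_0^T\Sigma$. For $k\ge m$, the $k$-th term of $\Sigma$ equals $-\frac d{dt}(x(t)-kt)_+$. Therefore
$$(n-\alpha)x(0)\ge D(0,x(0))\ge\beta(n-m)\big[x(0)-(x^*(T)-mT)\big].$$
As $T\uparrow t_*$, we have $x^*(T)-mT\to0$ while $x(0)\ge T$. This contradicts $\beta(n-m)>n-\alpha$, and Proposition B is proved. ∎

## 7. Sharpness

Use the linear coordinates $z_k=X_k(z,0)$.

### Necessity in Theorem 1

Write $\alpha=n-\ell+\eta$, with $\ell$ an integer and $0\le\eta<1$. Thus $1\le\ell\le n-m$. Let $C\subset[0,1]$ be an Ahlfors $\eta$-regular Cantor set, or a point if $\eta=0$. Put
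$$E=\{0\}^{\ell-1}\times C\times[0,1]^{n-\ell}.$$
After a fixed dilation, $E$ carries a nonzero $\alpha$-Frostman measure $\mu$.

Let $0<\theta<1$ and $r_k=(\ell+m-1-k)_+$. The set $E$ is covered by $O(\theta^{-m\eta-\binom m2})$ boxes with side lengths $\theta^{r_k}$. Apply (3.1) with $\delta=\theta$ and $t=1$. The image of each box under $\Pi_\theta$ has volume
$$\lesssim\theta^{r_0+\dots+r_{m-1}}=\theta^{m\ell+\binom m2}.$$
Hence $|\Pi_\theta E|\lesssim\theta^{m(n-\alpha)}$. By Hölder's inequality,
$$\|\mu_\theta\|_q^q\gtrsim\theta^{-m(n-\alpha)(q-1)}.$$
This is not integrable when $q\ge1+\frac1{m(n-\alpha)}$. ∎

### Sharpness in Theorem 2

In both cases $m<\alpha<m+1$ and $b(\alpha)=1+m-\alpha$. Put $s=\alpha-m+1\in(1,2)$, and let $\beta<2-s$.

We use the classical example of Kaufman and Mattila [KM]; see also [F2, Chapter 8]. It is a Borel set $E_0\subset\mathbb R^2$ of dimension $s$ whose projections have zero length for a set of directions of dimension greater than $\beta$. Put
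$$E=[0,1]^{m-1}\times E_0\times\{0\}^{n-m-1}.$$
Then $\dim E=\alpha$.

On the subspace $z_{m+1}=\dots=z_{n-1}=0$, write $z'=(z_0,\dots,z_{m-1})$. For small $\theta$,
$$\Pi_\theta z=M_\theta\big(z'+z_mv(\theta)\big),$$
where $M_\theta$ is smooth and invertible, $M_0$ is the identity, and $v(0)=0$. Since $\partial_\theta X_{m-1}=X_m$, we have $v_{m-1}'(0)=1$. So $v_{m-1}$ is bi-Lipschitz on some interval $(0,\theta_0)$.

The last coordinate of $M_\theta^{-1}\Pi_\theta z$ is $z_{m-1}+v_{m-1}(\theta)z_m$. Thus $\Pi_\theta E$ is null whenever
$$\{a+v_{m-1}(\theta)b:(a,b)\in E_0\}$$
is null. After a linear change of $E_0$, a set of exceptional slopes of dimension greater than $\beta$ lies in $v_{m-1}((0,\theta_0))$. Hence $\dim\operatorname{Exc}(E)>\beta$. Since $\beta<1+m-\alpha$ was arbitrary, the bound cannot be lowered. ∎
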